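\documentclass[oneside,11pt]{amsart}

\title{A Short Proof of the Coskey--Schneider Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{url}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
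\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfu}{\mathsf{u}}

\begin{document}

\begin{abstract}
Coskey and Schneider attached a property of countable Borel equivalence relations to each of nine cardinal characteristics of the continuum. They proved that the property attached to $\frs$ is smoothness, and obtained a diagram of implications among the nine. We give short elementary proofs of both results. The hardest implication, from the pseudo-intersection property to Borel boundedness, previously rested on a Borel Tukey morphism of Coskey, M\'atrai, and Stepr\=ans. We derive it in a few lines from a classical proof of $\frp\leq\frb$. Neither morphisms nor the theory of hyperfinite relations are used.
\end{abstract}

\maketitle

\section{Introduction}

A countable Borel equivalence relation $E$ on $X$ is \emph{Borel bounded} if every Borel assignment of functions in $\omega^\omega$ to the points of $X$ is eventually dominated by a second one, in which $E$-equivalent points receive eventually equal functions. Boykin and Jackson \cite{bj} isolated this condition in their work on increasing unions of hyperfinite relations. It is a uniform version of the inequality $\aleph_0<\frb$.

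Coskey and Schneider \cite{cs} treated eight further cardinal characteristics in the same manner. This gives properties $\sfb,\sfd,\sfs,\sfr,\sfp,\sft,\sfa,\sfi,\sfu$, recalled in Definition~\ref{df:list}, of which the first is Borel boundedness. Their main results are the following two theorems, the first of which is also a step in the proof of the second.

\begin{thm}[{\cite[Theorem~6.1]{cs}}]\label{thm:splitting}
For countable Borel equivalence relations, property $\sfs$ is equivalent to smoothness.
\end{thm}

\begin{thm}[{\cite[Theorem~7.1]{cs}}]\label{thm:diagram}
All eight implications in Figure~\ref{fig:diagram} hold for every countable Borel equivalence relation.
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.5cm,y=.95cm]
\node (s) at (0,0) {$\sfs$};
\node (p) at (0,1) {$\sfp$};
\node (t) at (-1,2) {$\sft$};
\node (b) at (0,2) {$\sfb$};
\node (a) at (1,2) {$\sfa$};
\node (d) at (-1,3) {$\sfd$};
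\node (r) at (0,3) {$\sfr$};
\node (i) at (0,4) {$\sfi$};
\node (u) at (1,4) {$\sfu$};
\foreach \x/\y in {s/p,p/t,p/b,p/a,b/d,b/r,r/i,r/u}
  \draw[->] (\x) -- (\y);
\end{tikzpicture}
\caption{The Coskey--Schneider diagram\label{fig:diagram}}
\end{figure}

We prove both theorems in full, quoting only the Feldman--Moore theorem and textbook facts about Borel sets. Three steps of the original proof are not routine, and we simplify each of them.

The main one is $\sfp\rightarrow\sfb$. The only earlier proof we know, outlined in \cite[Lemma~7.5]{cs}, relies on the Borel Tukey morphism of Coskey, M\'atrai, and Stepr\=ans \cite[Theorem~3.1]{cms}. That construction builds, for each $n$, a tree-indexed family in which any $n$ sets have infinite intersection and any $n+1$ have finite intersection. It then glues the families together and uses the hyperspace of compact subsets of $\omega^\omega$ to choose bounds in a Borel way. We observe that no morphism is needed. The standard proof of $\frp\leq\frb$ using subsets of $\omega\times\omega$, found for instance in \cite{rinot}, respects eventual equality once the bound is read off as a minimum over tails.

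Second, the proof of $\sfb\rightarrow\sfr$ in \cite{cs} uses the hyperfiniteness of eventual equality on $\omega^\omega$ to construct an interval partition by recursion. We replace both the theorem and the recursion with the formula $j_n=h^n(n)$ for the endpoints of the intervals.

Third, Theorem~\ref{thm:splitting} is proved in \cite{cs} by refuting $\sfs$ for an auxiliary hyperfinite relation. The passage to all nonsmooth relations then takes the Glimm--Effros dichotomy \cite{hkl}, the reducibility of hyperfinite relations to $E_0$ \cite{djk}, and a closure theorem for Borel reducibility. We keep the idea of producing a Borel set that is exchanged with its complement, but use parities of partial sums to work with $E_0$ itself. All we then need is an injective homomorphism from $E_0$, which we construct directly.

Section~2 contains the background, including that construction, and Section~3 defines the nine properties. Theorem~\ref{thm:splitting} is proved in Section~4 and Theorem~\ref{thm:diagram} in Section~5.

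\section{Preliminaries}

Throughout, $E$ is a Borel equivalence relation with countable classes on a standard Borel space $X$. The symbols $=^*$, $\leq^*$, and $\subset^*$ allow finitely many exceptions, and $E_0$ is the relation $=^*$ on $2^\omega$. We write $[\omega]^\omega$ for the space of infinite subsets of $\omega$, and $A^c$ for $\omega\smallsetminus A$.

The relation $E$ is \emph{smooth} if its classes are exactly the nonempty fibers of some Borel map $X\to2^\omega$. In that case the Lusin--Novikov theorem \cite[18.10]{kechris} provides a \emph{Borel selector}, that is, a Borel map $\sigma\colon X\to X$ which is constant on each class and satisfies $\sigma(x)\mathrel{E}x$.

By the Feldman--Moore theorem \cite{fm}, the $E$-classes are the orbits of a Borel action of a countable group $\Gamma$. We fix such an action, together with a Polish topology generating the Borel sets of $X$ for which $\Gamma$ acts by homeomorphisms. (To get one, refine a Polish topology so that the translates of a countable base become open, repeat $\omega$ times, and take the topology generated by the union \cite[13.1, 13.3]{kechris}.)

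The next statement is a weak form of the dichotomy of Glimm \cite{glimm} and Effros \cite{effros}. Its proof is the usual Cantor scheme, shortened because inequivalent points need not be kept inequivalent.

\begin{prop}\label{prop:hom}
If $E$ is not smooth, then there is a continuous injection $\pi\colon2^\omega\to X$ such that $z\mathrel{E_0}z'$ implies $\pi(z)\mathrel{E}\pi(z')$.
\end{prop}

\begin{proof}
Let $\set{V_n:n\in\omega}$ be a base for $X$. The Borel map $x\mapsto\set{n:x\in\Gamma V_n}$ is constant on orbits, so by nonsmoothness one of its fibers $Y$ contains at least two orbits. The invariant set $Y$ is $G_\delta$, and we work in $Y$ with a complete compatible metric. Every orbit in $Y$ is dense in $Y$. In particular no point is isolated, as it would belong to all of these orbits. Hence every nonempty open set contains two distinct points of one orbit.

We choose nonempty open sets $U_n$ and elements $\gamma_n\in\Gamma$, starting from $U_0=Y$ and writing $\gamma_s=\gamma_0^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$ for $s\in2^n$. Given $U_n$, pick $y$ and $\gamma_n$ so that $y$ and $\gamma_ny$ are distinct points of $U_n$. Let $U_{n+1}$ be a neighborhood of $y$ so small that the closures of $U_{n+1}$ and $\gamma_nU_{n+1}$ are disjoint subsets of $U_n$, and $\gamma_sU_{n+1}$ has diameter at most $2^{-n}$ for all $s\in2^{n+1}$. The sets $\gamma_sU_{|s|}$ form a Cantor scheme, so
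\[
\set{\pi(z)}=\bigcap_n\gamma_{z\upharpoonright n}U_n
\]
defines a continuous injection. For $s\in2^n$ and $w\in2^\omega$ we have $\pi(s^\frown w)=\gamma_s\pi(0^n{}^\frown w)$, so the orbit of this point does not depend on $s$.
\end{proof}

\section{The combinatorial properties}

Let $Z$ be $\omega^\omega$ or $[\omega]^\omega$. A \emph{Borel family} in $Z$ is an assignment
\[
x\mapsto\F(x)=\set{\phi(x)(n):n\in\omega},
\]
where $\phi\colon X\to Z^\omega$ is Borel and $\F(x)=\F(y)$ whenever $x\mathrel{E}y$. A map $\psi\colon X\to Z$ is \emph{quasi-invariant} if $\psi(x)=^*\psi(y)$ whenever $x\mathrel{E}y$. In the notation of \cite{cs}, $\phi$ and $\psi$ are homomorphisms from $E$ to $E_{\mathsf{set}}(Z)$ and to $E_0(Z)$, respectively.

For Borel $\theta\colon X\to Z$, the sets $\set{\theta(\gamma x):\gamma\in\Gamma}$ form a Borel family. A Borel family remains one if we apply a fixed Borel map to its members, or adjoin a fixed countable set.

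Recall that $A$ \emph{splits} $B$ if $B\cap A$ and $B\smallsetminus A$ are both infinite. A subset of $[\omega]^\omega$ is \emph{centered} if its finite intersections are infinite, and is a \emph{tower} if it has a well-ordering compatible with almost inclusion. It is \emph{independent} if any finitely many members, intersected with the complements of finitely many other members, give an infinite set. It is \emph{almost disjoint} if it is infinite and distinct members have finite intersection. (Finite families are excluded as usual, and as in \cite[Example~5.3]{cs}. Otherwise a partition of $\omega$ into two infinite sets would refute $\sfa$.)

\begin{defn}[{\cite[Definition~4.6]{cs}}]\label{df:list}
The relation $E$ has the property named in a row of the table below if, for every Borel family $\F$ such that each $\F(x)$ satisfies the hypothesis, there is a quasi-invariant Borel map $\psi$ satisfying the requirement for all $x\in X$. Here $Z=\omega^\omega$ in the first two rows and $Z=[\omega]^\omega$ in the others.
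\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cll}
Property & Hypothesis & Requirement\\\hline
$\sfb$ & none & $f\leq^*\psi(x)$ for all $f\in\F(x)$\\
$\sfd$ & none & $\psi(x)\not\leq^*f$ for all $f\in\F(x)$\\
$\sfs$ & none & no $A\in\F(x)$ splits $\psi(x)$\\
$\sfr$ & none & $\psi(x)$ splits every $A\in\F(x)$\\
$\sfp$ & centered & $\psi(x)\subset^*A$ for all $A\in\F(x)$\\
$\sft$ & tower & $\psi(x)\subset^*A$ for all $A\in\F(x)$\\
$\sfa$ & almost disjoint & $\psi(x)\cap A$ is finite for all $A\in\F(x)$\\
$\sfi$ & independent & $\F(x)\cup\set{\psi(x)}$ is independent, and\\
 & & $\psi(x)\neq^*A$ for all $A\in\F(x)$\\
$\sfu$ & centered & $\psi(x)$ splits every $A\in\F(x)$
\end{tabular}
\end{center}
\end{defn}

The operations on sets and functions used below are defined with quantifiers over $\omega$ only, and so they are Borel.

\section{The non-splitting property}

Call $N\subset2^\omega$ a \emph{parity set} if it contains exactly one of $z,z'$ whenever $z$ and $z'$ differ in exactly one coordinate. The following fact is classical; see \cite[Section~4.3]{leach} for a recent discussion.

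\begin{prop}\label{prop:parity}
No parity set is Borel.
\end{prop}

\begin{proof}
If $N$ is a Borel parity set, then by the Baire property either $N$ or its complement is comeager in some cylinder $\set{z:s\subset z}$. Changing coordinate $|s|$ is a homeomorphism of the cylinder which exchanges these two sets. So both are comeager there, which is impossible.
\end{proof}

The folklore construction of a parity set takes the limit of the partial sums of $z$ modulo $2$ along a nonprincipal ultrafilter. Property $\sfs$ supplies a Borel substitute for the ultrafilter.

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Assume that $E$ has property $\sfs$ but is not smooth, and take $\pi$ from Proposition~\ref{prop:hom}. For $z\in2^\omega$ consider the infinite set
\[
Q(z)=\set{2n+\bigl((z(0)+\cdots+z(n))\bmod2\bigr):n\in\omega}.
\]
Define a Borel map $\theta\colon X\to[\omega]^\omega$ by $\theta(\pi(z))=Q(z)$, and $\theta(x)=\omega$ off the compact range of $\pi$. Let $\psi$ be given by property $\sfs$ for the family $\set{\theta(\gamma x):\gamma\in\Gamma}$. Then $\psi(\pi(z))$ is almost contained in exactly one of $Q(z)$ and $Q(z)^c$. If $z$ and $z'$ differ in exactly one coordinate, then
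\[
\psi(\pi(z'))=^*\psi(\pi(z))\qquad\text{and}\qquad Q(z')=^*Q(z)^c.
\]
Thus $\set{z:\psi(\pi(z))\subset^*Q(z)}$ is a Borel parity set, contrary to Proposition~\ref{prop:parity}. The converse is part of the next proposition.
\end{proof}

The usual diagonalization, as in \cite[Section~6]{cs}, handles $\sfs$ and $\sfp$ at once.

\begin{prop}\label{prop:smooth}
If $E$ is smooth, then $E$ has properties $\sfs$ and $\sfp$.
\end{prop}

\begin{proof}
Let $\sigma$ be a Borel selector, and enumerate $\F(x)$ as $A_n=\phi(\sigma(x))(n)$. Put $B_0=\omega$, and let $B_{n+1}$ be $B_n\cap A_n$ if this is infinite and $B_n\smallsetminus A_n$ otherwise. The infinite set
\[
\psi(x)=\set{\min\bigl(B_n\cap[n,\infty)\bigr):n\in\omega}
\]
depends only on the class of $x$. It is almost contained in every $B_n$, so no $A_n$ splits it. If $\F(x)$ is centered, then the first alternative occurs at every step, and $\psi(x)\subset^*A_n$ for all $n$.
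\end{proof}

\section{Proof of the diagram}

Theorem~\ref{thm:splitting} and Proposition~\ref{prop:smooth} give $\sfs\rightarrow\sfp$. We take the other arrows of Theorem~\ref{thm:diagram} from the bottom up. Apart from Lemmas~\ref{lem:pb} and~\ref{lem:br}, the arguments are the routine ones of \cite[Section~7]{cs}.

\begin{lem}
$\sfp\rightarrow\sft$ and $\sfp\rightarrow\sfa$.
\end{lem}

\begin{proof}
Towers are centered, so $\sft$ is a special case of $\sfp$. If $\F(x)$ is almost disjoint, then $\set{A^c:A\in\F(x)}$ is centered, since any finite intersection of these complements almost contains a further member of $\F(x)$. Applying $\sfp$ to the complements gives $\sfa$.
\end{proof}

\begin{lem}\label{lem:pb}
$\sfp\rightarrow\sfb$.
\end{lem}

\begin{proof}
Through a fixed bijection, we may apply $\sfp$ to subsets of $\omega\times\omega$. For $f\in\omega^\omega$ and $n\in\omega$ let
\[
A_f=\set{(k,m):m\geq f(i)\text{ for all }i\leq k}
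\qquad\text{and}\qquad
T_n=\set{(k,m):k\geq n}.
\]
Given a Borel family $\F$ in $\omega^\omega$, the Borel family $\set{A_f:f\in\F(x)}\cup\set{T_n:n\in\omega}$ is centered: to find points $(k,m)$ in finitely many of these sets, take first $k$ and then $m$ large enough. Let $x\mapsto P(x)$ be the map that $\sfp$ provides for this family. Each $P(x)\cap T_n$ is infinite, so we may define
\[
\psi(x)(n)=\min\set{m:(k,m)\in P(x)\cap T_n\text{ for some }k}.
\]

A finite subset of $\omega\times\omega$ misses $T_n$ for all large $n$. If $f\in\F(x)$, this applies to $P(x)\smallsetminus A_f$. So for large $n$ every $(k,m)\in P(x)\cap T_n$ lies in $A_f$ and hence has $m\geq f(n)$. Thus $f\leq^*\psi(x)$. If $x\mathrel{E}y$, it applies to $P(x)\mathbin{\triangle}P(y)$. So $P(x)\cap T_n=P(y)\cap T_n$ for large $n$, and $\psi(x)=^*\psi(y)$.
\end{proof}

\begin{rem}
The sets $T_n$ cannot be omitted, since the column $\set{0}\times\omega$ is almost contained in every $A_f$. A morphism must transform a family one member at a time, whereas a Borel family may also be enlarged by countably many fixed sets. This freedom is what lets us bypass the morphism theorem of \cite{cms}, which we do not reprove.
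\end{rem}

\begin{lem}
$\sfb\rightarrow\sfd$.
\end{lem}

\begin{proof}
If $\psi$ witnesses $\sfb$ for a Borel family, then $x\mapsto\psi(x)+1$ witnesses $\sfd$.
\end{proof}

As in the classical proof of $\frb\leq\frr$ (see \cite{blass}), the splitting set in the next lemma is a union of alternate long intervals. We make the $n$th endpoint depend only on the values of the bound from $n$ on, so that a finite change in the bound moves only finitely many endpoints.

\begin{lem}\label{lem:br}
$\sfb\rightarrow\sfr$.
\end{lem}

\begin{proof}
For $g\in\omega^\omega$ define
\[
h(n)=n+1+\min_{k\geq n}g(k),\qquad
j_n=h^n(n),\qquad
S(g)=\bigcup_{n\text{ even}}[j_n,j_{n+1}),
\]
where $h^n$ is the $n$th iterate of $h$. Since $h$ is increasing and $h(n)>n$, we have
\[
j_{n+1}=h\bigl(h^n(n+1)\bigr)\geq h(j_n)>j_n.
\]
Moreover, $h$ maps $[n,\infty)$ into itself and is determined there by $g\upharpoonright[n,\infty)$. Hence $j_n$ depends only on $g\upharpoonright[n,\infty)$, and $g=^*g'$ implies $S(g)=^*S(g')$.

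For $A\in[\omega]^\omega$ let $\nu_A(n)=\min(A\cap[n,\infty))$, and suppose that $\nu_A\leq^*g$. As $\nu_A$ is nondecreasing, $\nu_A(n)<h(n)$ for large $n$. Therefore $A$ meets $[j_n,h(j_n))\subset[j_n,j_{n+1})$ for large $n$, and so $S(g)$ splits $A$.

Now given a Borel family $\F$ in $[\omega]^\omega$, let $\psi$ witness $\sfb$ for $\set{\nu_A:A\in\F(x)}$. Then $S\circ\psi$ witnesses $\sfr$ for $\F$.
\end{proof}

\begin{lem}
$\sfr\rightarrow\sfu$ and $\sfr\rightarrow\sfi$.
\end{lem}

\begin{proof}
Property $\sfu$ is a special case of $\sfr$. For $\sfi$, suppose that each $\F(x)$ is independent. The infinite members of the Boolean algebra generated by $\F(x)$ form a Borel family: evaluate a fixed list of all Boolean terms at $\phi(x)$, and replace any finite value by $\omega$. Property $\sfr$ gives a quasi-invariant Borel $\psi$ such that $\psi(x)$ splits all of these sets. Then $\F(x)\cup\set{\psi(x)}$ is independent, and $\psi(x)\neq^*A$ for $A\in\F(x)$ because $A\smallsetminus\psi(x)$ is infinite.
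\end{proof}

All eight arrows have now been checked, and Theorem~\ref{thm:diagram} follows.

\end{document}
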